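\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\wa}{\widehat{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title[Effective cones and Waldschmidt constants]{An asymptotic formula for effective cones and Waldschmidt constants of general points}
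\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the limit shape, as $n\to\infty$, of the pseudoeffective cone of the blow-up of $\PP^n$ at $s=O(n)$ very general points. We also prove that the Waldschmidt constant of $s$ very general points in $\PP^n$ satisfies
$$n\log\wa(n,s)\sim\Lambda(s/n)$$
uniformly in $s\ge n+2$, for an explicit function $\Lambda$ (see Theorem \ref{thm4.1} and Theorem \ref{thm4.4}).
\end{abstract}
\maketitle

\section{Introduction}

Let $P_1,\ldots,P_s$ be very general points of the complex projective space $\PP^n$, $n\ge 2$. Their Waldschmidt constant $\wa(n,s)$ is the infimum of $d/m$ over all hypersurfaces of degree $d$ with multiplicity at least $m\ge1$ at every $P_i$ (cf. \cite{Wa}). A count of conditions gives $\wa(n,s)\le s^{1/n}$. The problem of finding its true value goes back to Nagata \cite{Na}. More generally, one asks for the pseudoeffective cone of the blow-up $X_{n,s}$ of $\PP^n$ at these points.

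Answers are known at the two ends of the range of $s$. For $s\le n+3$ the cone is rational polyhedral and has been computed (cf. \cite{Mu}, \cite{CT} and \cite{BDP}), and the dimensions of the linear systems are given by the Verlinde formula (cf. \cite{SX}). For $s=n+2$ and $s=n+3$ one finds $\wa(n,s)=1+\frac2n+O(n^{-2})$ (cf. \cite{NT}). At the other end, Iarrobino \cite{Ia} conjectured that $\wa(n,s)=s^{1/n}$ for $s\ge2^n$, with a few exceptions. This holds when $s$ is an $n$-th power (cf. \cite{Ev}). After the recent proof of Nagata's conjecture and of its qualitative analogue in higher dimension \cite{OA}, it is also known for $s>3^n$ (cf. Theorem 1 of \cite{LU}).

Much less is known between these two ends. Already for $s=n+4$ only a part of the cone has been described (cf. \cite{ACKM}). Lower bounds for $\wa(n,s)$ have been obtained by specialization and by Cremona transformations (cf. \cite{DSS} and \cite{BN}), mainly with a view to the conjectures of Chudnovsky and Demailly, now proved in \cite{HS}. For $s=2n$, say, we know of no published lower bound better than $1+\frac{2}{n}+o(\frac1n)$, and $n+2$ points give this already. The Fr\"oberg--Iarrobino conjecture (cf. \cite{Fr} and \cite{Ia}) predicts the dimensions of the linear systems in this range. However, Chandler \cite{Ch} found counterexamples for $n=4,5,6$, and Boij and Lundqvist \cite{BL} have shown that it fails for all large $n$.

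In this article we solve the problem to leading order in large dimension. Let $H$ be the hyperplane class and $E_i$ the exceptional divisors. Write the classes on $X_{n,s}$ as
$$D(d,a)=dH-\sum_{i=1}^s(d-a_i)E_i,\qquad a=(a_1,\ldots,a_s).$$
For $s\ge n+1$ the pseudoeffective cone is $\{a_i\ge 0,\ 0\le d\le\delta(a)\}$ for a certain function $\delta$ (see Lemma \ref{lem2.3}). Our main result is the following formula for $\delta$.

\begin{thm}[See Theorem \ref{thm3.1} and Theorem \ref{thm4.1}]\label{thm1.1} Let
$$\Delta(a)=\sup_{\theta>0}\left(\frac{n+1}{\theta}-\sum_{i=1}^s\frac{a_i}{e^{\theta a_i}-1}\right),$$
where a term with $a_i=0$ is read as $1/\theta$. For any $C>1$ and $\varepsilon>0$ there is an $n_0$ such that
\begin{equation}\label{1.1}
\Delta(a)\le\delta(a)\le\Delta(a)+\varepsilon n\max_i a_i
\end{equation}
for all $n\ge n_0$, $n+2\le s\le Cn$ and $a\in\R^s_{\ge0}$.
\end{thm}

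The first inequality in \eqref{1.1} is elementary. The second is a vanishing theorem, and we prove it by a maximum principle. As in the work of Nagata \cite{Na} and Mukai \cite{Mu}, a section of $D(d,a)$ is a form $v(u_1,\ldots,u_s)$ of degree $d$, of degree at most $a_i$ in $u_i$, which is invariant under translation by the space $G\subset\C^s$ of linear relations among the points. We maximize a multiple of $\log|v|$ minus a suitable weight. At the maximum, the Hessian of the weight is nonnegative on average along certain real directions built from a Gaussian vector of $G$. To exploit this we must be able to prescribe the variances of the coordinates of that vector, and the Marchenko--Pastur law shows that this is possible when $G$ is random. The resulting bound agrees with the elementary one.

The article is organized as follows. In Section 2 we recall the description of fat points by invariants, and the results on Gaussian matrices that we use. In Section 3 we prove the non-vanishing theorem and the vanishing theorem. The latter (Theorem \ref{thm3.6}) is the technical heart of the article. In Section 4 we deduce Theorem \ref{thm1.1}. We then add a volume estimate for the case $s/n\to\infty$, and obtain a formula for the Waldschmidt constant which is valid for any number of points.

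\begin{thm}[See Theorem \ref{thm4.4}]\label{thm1.2} For $\lambda>1$, let
$$\Lambda(\lambda)=\frac{\theta^2}{\theta-1+e^{-\theta}},\quad\text{where $\theta>0$ solves}\quad\left(\frac{\sinh(\theta/2)}{\theta/2}\right)^2=\lambda.$$
Then, as $n\to\infty$, uniformly in $s\ge n+2$,
$$n\log\wa(n,s)=(1+o(1))\,\Lambda(s/n).$$
\end{thm}

For example, $\wa(n,2n)=1+\frac{\Lambda(2)}{n}+o(\frac1n)$ with $\Lambda(2)=4.375\ldots$. Both theorems are asymptotic. We do not obtain a rate of convergence, or exact values for a fixed $n$.

\section{Fat points and Gaussian matrices}

Throughout, $r=n+1$, $s\ge r$ and $N=s-r$. Let $V=\C^r$. We represent the points by nonzero vectors $P_i\in V$, and write $\one=(1,\ldots,1)$.

\begin{defn}\label{defn2.1} For $d\in\Z_{\ge0}$ and $a\in\Z_{\ge0}^s$, let $W_d(a)$ be the space of forms of degree $d$ on $V$ with multiplicity at least $d-a_i$ at $P_i$ for all $i$. When the points are very general, let
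$$e(a)=\max\{\,d\mid W_d(a)\neq0\,\}.$$
\end{defn}

For very general points $W_d(a)={\rm H}^0(X_{n,s},D(d,a))$. The dimension of $W_d(a)$ is upper semicontinuous on $(\PP^n)^s$, so very general points minimize it for all $(d,a)$ at once. In particular, to prove its vanishing we may use any points we like.

A form $F$ of degree $d$ lies in $W_d(a)$ if and only if $\partial_{P_i}^{\,a_i+1}F=0$ for all $i$. This gives the following two standard descriptions.

\begin{lem}[cf. \cite{EI}, \cite{Mu}]\label{lem2.2} Assume that the $P_i$ span $V$, and let $G=\{g\in\C^s\mid\sum g_iP_i=0\}$, so that $\dim G=N$.
\begin{itemize}
\item[(1)] $W_d(a)$ is dual to the degree $d$ part of
$${\rm Sym}(V)/(P_1^{a_1+1},\ldots,P_s^{a_s+1})=T/GT,$$
where $T=\bigotimes_i\C[x_i]/(x_i^{a_i+1})$ and $g\in G$ acts as $\sum g_ix_i$.
\item[(2)] If $0\ne F\in W_d(a)$, then $v(u)=F(\sum u_iP_i)$ is a nonzero form of degree $d$ on $\C^s$. It has degree at most $a_i$ in $u_i$, and $v(u+g)=v(u)$ for all $g\in G$.
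\end{itemize}
\end{lem}

Taking $P_1,\ldots,P_r$ as a basis, we see that $e(a)\le a_1+\cdots+a_r$. Hence, for $a\in\R^s_{\ge0}$, the number
$$\delta(a)=\max\{\,d\in\R\mid\text{$D(d,a)$ is pseudoeffective on $X_{n,s}$}\,\}$$
is finite. It is nonnegative because $D(0,a)=\sum a_iE_i$.

\begin{lem}\label{lem2.3} (1) $D(d,a)$ is pseudoeffective if and only if all $a_i\ge0$ and $0\le d\le\delta(a)$. The function $\delta$ is homogeneous of degree one and nondecreasing in each variable.

(2) If the $a_i$ are positive integers, then $\delta(a)=\sup_{k\ge1}e(ka)/k$. In particular, $1/\wa(n,s)=1-1/\delta(\one)$.

(3) If moreover $s\ge n+2$, then $\delta(a)\le\frac12\sum a_i$.
\end{lem}

\begin{proof} (1) The numbers $d$ and $a_i$ are the degrees of $D(d,a)$ on a general line and on a general line through $P_i$. These curves cover $X_{n,s}$, so the degrees are nonnegative on pseudoeffective classes. The rest follows from convexity of the cone and effectivity of the $E_i$.

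(2) Clearly $\delta(a)\ge e(ka)/k$. Let $0\le d\le\delta(a)$ and $\varepsilon>0$ be rational. Then
$$D(d+\varepsilon,(1+\varepsilon)a)=D(d,a)+\varepsilon H+\varepsilon\sum(a_i-1)E_i$$
is big, so it has an effective multiple. Thus $\sup_k e(ka)/k\ge d/(1+\varepsilon)$.

(3) The points satisfy a relation with all coefficients nonzero, so we may assume $\sum x_i\in G$. By the representation theory of $\mathfrak{sl}(2)$, or by the hard Lefschetz theorem for $\prod\PP^{a_i}$ (cf. \cite{St}), multiplication by $\sum x_i$ maps $T_{d-1}$ onto $T_d$ when $d>\frac12\sum a_i$. Apply this to all multiples $ka$.
\end{proof}

\begin{nota}\label{nota2.4} For $t\ge0$, let
$$b(t)=\frac{t}{e^t-1},\qquad B(t)=\left(\frac{t/2}{\sinh(t/2)}\right)^2,\qquad b(0)=B(0)=1.$$
Both functions decrease strictly from $1$ to $0$, and $B=b(b+t)=b-tb'$. Since $b(t)=\frac t2\coth\frac t2-\frac t2$, we have
\begin{equation}\label{2.1}
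-\tfrac12\le b'(t)\le0,\qquad 1-\tfrac t2\le b(t)\le1-\tfrac t2+\tfrac{t^2}{12}.
\end{equation}
In this notation
$$\Delta(a)=\sup_{\theta>0}\ \frac1\theta\Big(r-\sum_{i=1}^sb(\theta a_i)\Big).$$
Thus $0\le\Delta(a)\le\frac12\sum a_i$, and $\Delta$ is homogeneous of degree one. In each variable it is nondecreasing and Lipschitz with constant $\frac12$.
\end{nota}

Now let $\Gamma$ be an $s\times N$ matrix whose entries are independent, centered, circular complex Gaussian variables with $\EE|\Gamma_{ij}|^2=1/N$. The operator norm is denoted by $\|\cdot\|$.

\begin{thm}[\cite{MP}, Theorem 1.1 of \cite{SB}]\label{thm2.5} Let $N\to\infty$ with $s/N\to c\in(0,\infty)$. Let $w$ be deterministic real diagonal $s\times s$ matrices whose empirical spectral distributions converge weakly to a probability measure $\nu$. Then, for $\im\zeta>0$, the normalized trace $\frac1N{\rm tr}\,(\Gamma^*w\Gamma-\zeta)^{-1}$ converges in probability to the unique solution $m$, with $\im m>0$, of
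$$\zeta=-\frac1m+c\int\frac{x}{1+xm}\,d\nu(x).$$
\end{thm}

Note that the entries of $w$ may have both signs.

\begin{thm}[cf. \cite{BS}, \cite{Le}]\label{thm2.6} (1) If $N\to\infty$ and $s/N$ is bounded, then $\|\Gamma\|\le2+\sqrt{s/N}$ with probability tending to $1$.

(2) Let $Y$ be a real function on $s\times N$ matrices which is Lipschitz with constant $c$ for the Hilbert--Schmidt norm. Then $Y(\Gamma)$ differs from its median by more than $x$ with probability at most $2\exp(-Nx^2/c^2)$.
\end{thm}

\section{Non-vanishing and vanishing theorems}

In this section we prove the two estimates behind \eqref{1.1}. The first one holds in every dimension.

\begin{thm}\label{thm3.1} For $a\in\Z^s_{\ge0}$, we have
$$e(a)\ge\Delta(a+\one)-\frac r2.$$
Consequently, $\delta(a)\ge\Delta(a)$ for all $a\in\R^s_{\ge0}$.
\end{thm}

\begin{proof} Fix $\theta>0$. For a nonzero finite dimensional graded vector space $U$, define its mean degree
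$$\langle U\rangle=\frac{\sum_jj\,e^{-\theta j}\dim U_j}{\sum_je^{-\theta j}\dim U_j}.$$
It is additive under tensor products, and
\begin{equation}\label{3.1}
\langle\C[x]/(x^t)\rangle=\frac1{e^\theta-1}-\frac{b(\theta t)}{\theta}\le\frac1{e^\theta-1}.
\end{equation}

Let $S={\rm Sym}(G)$, a polynomial ring in $N$ variables. A nonzero finite dimensional graded quotient $S/J$ has a monomial basis which is closed under division. Give a basis monomial of degree $j$ a probability proportional to $e^{-\theta j}$. If all exponents but one are fixed, the remaining exponent runs through an initial segment of $\Z_{\ge0}$. Hence \eqref{3.1} gives $\langle S/J\rangle\le N/(e^\theta-1)$.

By Lemma \ref{lem2.2} (1), the $S$-module $T$ is generated in degrees at most $e(a)$. So it has a graded filtration whose quotients are cyclic and generated in degrees at most $e(a)$. The mean degree of $T$ is a weighted average of the mean degrees of these quotients. Therefore
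$$\frac{s}{e^\theta-1}-\frac1\theta\sum_ib(\theta(a_i+1))=\langle T\rangle\le e(a)+\frac{N}{e^\theta-1}.$$
Since $s-N=r$ and $1/(e^\theta-1)\ge1/\theta-1/2$, the first assertion follows.

For real $a$, apply it to $\lfloor ka\rfloor$. We get $k\delta(a)\ge e(\lfloor ka\rfloor)\ge k\Delta(a)-r/2$. Now let $k\to\infty$.
\end{proof}

For the vanishing theorem we first choose the points, or equivalently the subspace $G$. We need $G$ to carry positive semidefinite matrices with approximately prescribed diagonals. The question of which subspaces carry such a matrix with a given diagonal appears in \cite{SCPW}, in connection with ellipsoid fitting. Here a single subspace has to serve for a whole family of diagonals.

\begin{prop}\label{prop3.2} Given $\beta,\sigma,\eta\in(0,1)$, there are constants $s_0$ and $R$ with the following property. For $s\ge s_0$ and $\sigma s\le N<s$, let
$$\sT=\Big\{\,\ell\in[\beta,\beta^{-1}]^s\ \Big|\ \sum_{i=1}^s(1-\ell_i)^2\le N-\sigma s\,\Big\}.$$
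Then there is a subspace $G\subset\C^s$ of dimension $N$, containing no coordinate axis, such that for every $\ell\in\sT$ there is a Hermitian $s\times s$ matrix $Z\ge0$ with image in $G$ and
$$\|Z\|\le R,\qquad\sum_{i=1}^s|Z_{ii}-\ell_i^2|\le\eta s.$$
\end{prop}

\begin{proof} All constants below depend only on $\beta,\sigma,\eta$. For $\ell\in\sT$, let $w_i=1/\ell_i-1$ and $w={\rm diag}(w_1,\ldots,w_s)$. Let $m=1+\tau\sqrt{-1}$ with $\tau>0$. Then
$$|1+w_im|^{-2}=\frac{\ell_i^2}{1+\tau^2(1-\ell_i)^2}.$$
Fix $\tau$ so small that $\tau^2\le\sigma/2$ and that this number always differs from $\ell_i^2$ by at most $\eta/3$. Put
\begin{equation}\label{3.2}
\zeta=-\frac1m+\frac1N\sum_i\frac{w_i}{1+w_im}.
\end{equation}
Then $\zeta$ is bounded. Since $w_i^2\ell_i^2=(1-\ell_i)^2$, the definition of $\sT$ gives
$$\im\zeta=\tau\left(\frac1{1+\tau^2}-\frac1N\sum_i\frac{w_i^2}{|1+w_im|^2}\right)\ge\tau\big(1-\tau^2-(1-\sigma)\big)\ge\frac{\tau\sigma}2.$$
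Let $\gamma_1^*,\ldots,\gamma_s^*$ be the rows of the Gaussian matrix $\Gamma$, and let
$$Q=(\Gamma^*w\Gamma-\zeta)^{-1},\qquad Y_\ell(\Gamma)=\frac1s\sum_i\left|\gamma_i^*Q\gamma_i-\frac{m}{1+w_im}\right|.$$
Note that $\|Q\|\le2/(\tau\sigma)$.

We claim that $\EE\,Y_\ell\to0$ as $s\to\infty$, uniformly in $N$ and $\ell$. By compactness it is enough to check this along sequences for which $s/N$, $\zeta$ and the empirical distribution of the $w_i$ converge. By \eqref{3.2}, the number $m$ solves the equation of Theorem \ref{thm2.5} for the limit of $\zeta$. The resolvent is uniformly Lipschitz in $\zeta$ on $\im\zeta\ge\tau\sigma/2$. Hence $\frac1N{\rm tr}\,Q\to m$ in probability.

Let $Q_i$ be the resolvent obtained by omitting the term $w_i\gamma_i\gamma_i^*$ from $\Gamma^*w\Gamma=\sum_jw_j\gamma_j\gamma_j^*$, and let $m_i=\gamma_i^*Q_i\gamma_i$. The matrix $Q_i$ is independent of $\gamma_i$ and has norm at most $2/(\tau\sigma)$, and $Q-Q_i$ has rank at most one. Thus
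$$\EE\left|m_i-\tfrac1N{\rm tr}\,Q_i\right|^2\le\frac{4}{N\tau^2\sigma^2},\qquad|{\rm tr}\,Q-{\rm tr}\,Q_i|\le\frac4{\tau\sigma}.$$
So $m_i\to m$ in probability, uniformly in $i$. The resolvent identity gives $\gamma_i^*Q\gamma_i=m_i/(1+w_im_i)$, and $|1+w_im|\ge\beta$. Hence the terms of $Y_\ell$ tend to $0$ in probability, uniformly in $i$. They are bounded in $L^2$ because $|\gamma_i^*Q\gamma_i|\le\|Q\|\,|\gamma_i|^2$. This proves the claim.

Let $\sK$ be the set of matrices of norm at most $2+\sigma^{-1/2}$. By Theorem \ref{thm2.6} (1), $\Gamma\in\sK$ with probability tending to $1$. By the resolvent identity, the map $\Gamma\mapsto\Gamma Q\Gamma^*$ is Lipschitz on $\sK$ for the Hilbert--Schmidt norms, with a constant $c_1$. Its diagonal entries are the $\gamma_i^*Q\gamma_i$. So $Y_\ell$ is Lipschitz on $\sK$ with constant $c_1/\sqrt s$.

Extend $Y_\ell|_{\sK}$ to all matrices with the same Lipschitz constant. By the claim, the median of the extension tends to $0$ uniformly. Since $N\ge\sigma s$, Theorem \ref{thm2.6} (2) gives, for large $s$,
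\begin{equation}\label{3.3}
{\rm Prob}\big(\Gamma\in\sK\ \text{and}\ Y_\ell(\Gamma)>\tau\eta/3\big)\le2e^{-c_2s^2}
\end{equation}
with a constant $c_2>0$.

Subdividing $[\beta,\beta^{-1}]^s$ into small cubes, we find a subset $\sT_0\subset\sT$ with at most $c_3^s$ elements such that every $\ell'\in\sT$ satisfies $\max_i|\ell_i'^2-\ell_i^2|\le\eta/3$ for some $\ell\in\sT_0$. Almost surely, the image $G$ of $\Gamma$ has dimension $N$ and contains no coordinate axis. By \eqref{3.3}, for large $s$ there is such a $\Gamma\in\sK$ with $Y_\ell(\Gamma)\le\tau\eta/3$ for all $\ell\in\sT_0$. For $\ell\in\sT_0$, put
$$Z=\frac1\tau\,\Gamma\,\frac{Q-Q^*}{2\sqrt{-1}}\,\Gamma^*=\frac{\im\zeta}{\tau}\,\Gamma QQ^*\Gamma^*.$$
This matrix is positive semidefinite, its image lies in $G$, and its norm is bounded. Finally
$$Z_{ii}=\frac1\tau\,\im(\gamma_i^*Q\gamma_i),\qquad\frac1\tau\,\im\frac{m}{1+w_im}=|1+w_im|^{-2},$$
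so $\sum|Z_{ii}-\ell_i^2|\le2\eta s/3$. The same $Z$ serves for all $\ell'\in\sT$ which are close to $\ell$ in the above sense.
\end{proof}

Next we construct the weight in one variable.

\begin{nota}\label{nota3.3} Fix $t>0$, and let $\ell_-=b(t)$ and $\ell_+=b(t)+t=e^t\ell_-$. On the interval $I_t=[\ell_-,\ell_+]$, let
$$h=\ell-\ell_-,\qquad\psi=\log(\ell/\ell_-)-h,\qquad d\rho_t=\frac{B(t)}{t}\,\frac{d\ell}{\ell^2}.$$
Since $\ell_-\ell_+=B(t)$, the measure $\rho_t$ has total mass one and
\begin{equation}\label{3.4}
\int\ell\,d\rho_t=\int\ell^2\,d\rho_t=B(t).
\end{equation}

The function $\psi$ is strictly concave and vanishes at both ends of $I_t$. So these zeros are simple, and $\psi/h$ is smooth, positive and decreasing on $[\ell_-,\ell_+)$. Hence $y=h^2/\psi$ is a diffeomorphism from $[\ell_-,\ell_+)$ onto $[0,\infty)$. Through the substitution
$$y(\ell)=|u|^2,$$
every smooth function of $\ell\in[\ell_-,\ell_+)$ becomes a smooth function of $u\in\C$.

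A prime denotes $d/d\ell$. Let
$$p=2-\frac{h\psi'}{\psi},\qquad\chi(\ell)=\int_{\ell_-}^{\ell}p,\qquad\alpha(u)=(p-1)\frac{u}{\bar u},\quad\alpha(0)=0.$$
By concavity $h\psi'\le\psi$, so $p\ge1$ and $\chi\ge0$. Near $\ell_+$ we have $\chi=-t\log\psi+O(1)$. Hence
\begin{equation}\label{3.5}
\chi-t\log\max(1,|u|^2)\quad\text{is bounded on $\C$}.
\end{equation}
Both $\chi$ and $\log y$ have at most logarithmic singularities on $I_t$, so they are $\rho_t$-integrable. Finally, we define the operators
$$\sE f=\frac hpf',\qquad\sD f=(\psi f')'-\frac{\sE f}{\ell^2},\qquad\sL f=\ell^2\sD f+\sE f=\ell^2(\psi f')'.$$
If $f$ is smooth on the closed interval $I_t$, then $\sD f$ is bounded.
\end{nota}

\begin{lem}\label{lem3.4} Let $f$ be a real smooth function of $\ell\in[\ell_-,\ell_+)$, viewed also as a function of $u$. Then
\begin{itemize}
\item[(1)] $uf_u=\sE f$ and $|f_u+\overline{\alpha f_u}|^2=\psi f'^2$;
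\item[(2)] $(1+|\alpha|^2)f_{u\bar u}+2\re(\alpha f_{uu})=\sD f$;
\item[(3)] $\sD\chi=1/\ell-1$ and $\sL\chi=2\ell-\ell^2-b(t)$.
\end{itemize}
\end{lem}

\begin{proof} Since $p(\ell_-)=1$, the function $\alpha$ is continuous. So we may assume $u\ne0$. Let $q=h/p$. Then
\begin{equation}\label{3.6}
\frac{y'}{y}=\frac2h-\frac{\psi'}{\psi}=\frac1q,
\end{equation}
so that $uf_u=y\,df/dy=qf'=\sE f$. It follows that $f_u+\overline{\alpha f_u}=p\,\sE f/u=hf'/u$, which proves (1).

We have $f_{u\bar u}=\sE^2f/y$ and $f_{uu}=(\sE^2f-\sE f)/u^2$. Thus the left side of (2) is
$$\frac{p^2\sE^2f-2(p-1)\sE f}{y}=\psi f''+\psi\left(\frac{q'}{q}-\frac2h+\frac{2q}{h^2}\right)f'.$$
On the other hand, \eqref{3.6} and its derivative give
$$\frac{\psi'}{\psi}=\frac2h-\frac1q,\qquad\frac{\psi''}{\psi}=\frac2{h^2}-\frac4{hq}+\frac{1+q'}{q^2}.$$
Hence the coefficient of $f'$ above is $\psi'+q\psi''$. Since $\psi''=-1/\ell^2$, this proves (2).

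For (3), note that $\sE\chi=h$ and
$$(\psi\chi')'=(2\psi-h\psi')'=\psi'+\frac h{\ell^2}.$$
Thus $\sD\chi=\psi'=1/\ell-1$, and $\sL\chi=\ell-\ell^2+h$.
\end{proof}

\begin{lem}\label{lem3.5} The function $2\ell-\ell^2-B(t)$ is a uniform limit on $I_t$ of finite sums of real functions $f\in C^\infty(I_t)$, each of which satisfies $\int f\,d\rho_t=0$ and $\sL f=-\kappa f$ for some $\kappa>0$.
\end{lem}

\begin{proof} Identify $I_t$ affinely with the range $[-1,1]$ of the height function $x$ on the unit sphere $S^2$. Then $\psi=(1-x^2)\varphi$, where $\varphi$ is smooth and positive on $[-1,1]$. The smooth functions on $S^2$ that are invariant under rotation about the vertical axis are exactly the smooth functions of $x\in[-1,1]$. On them, $\sL$ agrees with
$$\frac{4\ell^2}{t^2}\,{\rm div}(\varphi\,{\rm grad}\,\cdot\,).$$
This operator on $S^2$ is elliptic and commutes with these rotations. It is self-adjoint and nonpositive for the measure $\ell^{-2}\,d{\rm Area}$, whose image on $I_t$ is proportional to $\rho_t$. Its kernel consists of the constants.

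The eigenspace expansion of a smooth function converges uniformly, and the terms are rotation invariant if the function is. By \eqref{3.4}, the constant term in the expansion of $2\ell-\ell^2-B(t)$ is zero.
\end{proof}

We can now prove the vanishing theorem. It is important that $s_0$ does not depend on the multiple $k$.

\begin{thm}\label{thm3.6} Given a positive integer $M$ and $\theta>0$, $\sigma,\varepsilon\in(0,1)$, there is an $s_0$ with the following property. Let $s\ge s_0$, and let $a\in\{1,\ldots,M\}^s$ satisfy
\begin{equation}\label{3.7}
\sum_iB(\theta a_i)\ge r+\sigma s.
\end{equation}
Then ${\rm H}^0(X_{n,s},D(d,ka))=0$ for all positive integers $d$, $k$ with
$$\frac{\theta d}{k}>\sum_i\big(B(\theta a_i)-b(\theta a_i)\big)+\varepsilon s.$$
\end{thm}

\begin{proof} Let $\varepsilon_1=\min(\varepsilon/7,\sigma/4)$. Let $I$ be the disjoint union of the intervals $I_\theta,I_{2\theta},\ldots,I_{M\theta}$. We use Notation \ref{nota3.3} on each component. A point $u\in\C^s$ determines points $\ell_i\in I_{\theta a_i}\subset I$ by $y(\ell_i)=|u_i|^2$.

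By Lemma \ref{lem3.5}, there are real functions $f_1,\ldots,f_J\in C^\infty(I)$, with mean zero on each component and $\sL f_j=-\kappa_jf_j$, $\kappa_j>0$, such that on each component $I_t$
\begin{equation}\label{3.8}
\Big|2\ell-\ell^2-B(t)-\sum_jf_j\Big|\le\varepsilon_1.
\end{equation}
For a constant $K>0$, to be chosen below, define smooth functions on $\C^s$ by
$$A_j(u)=\frac1s\sum_if_j(\ell_i),\qquad\Psi(u)=(1+\varepsilon_1)\sum_i\chi(\ell_i)+\frac{Ks}{2}\sum_jA_j(u)^2.$$
The constants $C_1$, $C_2$ below depend only on $M$ and $\theta$.

\medskip
\textbf{The position of the maximum.} Let $v$ be any nonzero polynomial of degree at most $ka_i$ in $u_i$. Scale it so that the largest modulus of a coefficient is $1$, and let
$$\Phi=\frac\theta k\log|v|^2-\Psi.$$
We have $|v(u)|\le\prod_i(ka_i+1)\max(1,|u_i|)^{ka_i}$ and $\frac1k\log(ka_i+1)\le M$. So \eqref{3.5} gives
\begin{equation}\label{3.9}
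\Phi(u)\le C_1s-\varepsilon_1\sum_i\chi(\ell_i)-\frac{Ks}2\sum_jA_j(u)^2.
\end{equation}
In particular, $\Phi$ attains its maximum on $\C^s$, at a point where $v\ne0$.

On a torus $\{|u_i|^2=y(\ell_i)\}$ the function $\Psi$ is constant. By Cauchy's inequality, the maximum of $|v|^2$ on this torus is at least $\prod_i\min(1,y(\ell_i))^{ka_i}$. Choose the $\ell_i$ independently with laws $\rho_{\theta a_i}$ and take expectations. The functions $\chi$ and $\log y$ are integrable, and $\EE A_j^2\le\sup f_j^2/s$ because $f_j$ has mean zero. Hence
$$\max\Phi\ge-C_2s-\frac K2\sum_j\sup f_j^2.$$
Comparing with \eqref{3.9}, we find that at a maximum point
$$\sum_jA_j^2\le\frac{2(C_1+C_2)}{K}+\frac1s\sum_j\sup f_j^2.$$
Fix $K$ so large that, for all large $s$, this implies $\sum_j|A_j|\le\varepsilon_1$. Then \eqref{3.8} shows that at a maximum point
\begin{equation}\label{3.10}
\Big|\sum_i(2\ell_i-\ell_i^2)-\sum_iB(\theta a_i)\Big|\le2\varepsilon_1s.
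\end{equation}
Together with \eqref{3.7}, this gives
\begin{equation}\label{3.11}
\sum_i(1-\ell_i)^2\le N-\frac{\sigma}{2}s.
\end{equation}

\medskip
\textbf{The choice of the points.} Let
$$C_3=2\sup|\sD\chi|+K\sum_j\sup|\sD f_j|,\qquad C_4=K\sum_j\sup(\psi f_j'^2).$$
These constants are finite, and they do not depend on $s$, $a$, $k$ or $v$. Choose $\beta$ such that all components of $I$ lie in $[\beta,\beta^{-1}]$. Since $B\le1$, condition \eqref{3.7} implies $N\ge\sigma s$. Let $G$ and $R$ be given by Proposition \ref{prop3.2} for the parameters $\beta$, $\sigma/2$ and $\eta=\varepsilon_1/(1+C_3)$. Let $P_i$ be the images of the coordinate vectors in $\C^s/G\cong V$. By semicontinuity it is enough to prove the vanishing of $W_d(ka)$ for these points.

Suppose that $W_d(ka)\ne0$, and let $v$ be as in Lemma \ref{lem2.2} (2). From now on $u$ is a fixed maximum point of $\Phi$. We write $\ell_i$, $\alpha_i=\alpha(u_i)$ and $A_j$ for the values at this point. Define a function of one variable by
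$$\Xi=(1+\varepsilon_1)\chi+K\sum_jA_jf_j.$$
Then $|\sD\Xi|\le C_3$.

\medskip
\textbf{The first derivative.} The function $\tau\mapsto\Phi(e^\tau u)$ of a real variable is stationary at $\tau=0$, and $v$ is homogeneous of degree $d$. By Lemma \ref{lem3.4} (1), we get
\begin{equation}\label{3.12}
\frac{\theta d}{k}=\sum_i\sE\Xi(\ell_i).
\end{equation}

\medskip
\textbf{The second derivative.} By \eqref{3.11}, Proposition \ref{prop3.2} provides a matrix $Z$ for $(\ell_1,\ldots,\ell_s)$. Let $g$ be a centered complex Gaussian vector with
$$\EE\,g_i\bar g_j=Z_{ij},\qquad\EE\,g_ig_j=0.$$
It takes its values in $G$. Let $\omega_i=\alpha_i\bar g_i$ and $\xi=g+\omega$. Since $v$ is invariant under $G$, we have $v(u+\tau\xi)=v(u+\tau\omega)$. Thus, for real $\tau$ and a local branch of $\log v$,
$$\frac{d^2}{d\tau^2}\Big|_{\tau=0}\log|v(u+\tau\xi)|^2=2\re\sum_{i,j}\frac{\partial^2\log v}{\partial u_i\partial u_j}(u)\,\alpha_i\alpha_j\,\bar g_i\bar g_j.$$
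This has expectation zero. As $\Phi$ is maximal at $u$, it follows that
\begin{equation}\label{3.13}
\EE\,\frac{d^2}{d\tau^2}\Big|_{\tau=0}\Psi(u+\tau\xi)\ge0.
\end{equation}

We compute the left side. For a real function $f$ of $u_i$, the second derivative in the direction $\xi$ is $2f_{u\bar u}|\xi_i|^2+2\re(f_{uu}\xi_i^2)$. Moreover
$$\EE|\xi_i|^2=(1+|\alpha_i|^2)Z_{ii},\qquad\EE\,\xi_i^2=2\alpha_iZ_{ii}.$$
So, by Lemma \ref{lem3.4} (2), the left side of \eqref{3.13} equals
$$2\sum_iZ_{ii}\,\sD\Xi(\ell_i)+Ks\sum_j\EE\big(dA_j(\xi)\big)^2.$$
By Lemma \ref{lem3.4} (1), $dA_j(\xi)=\frac2s\re\sum_ic_{ij}g_i$ with $|c_{ij}|^2=(\psi f_j'^2)(\ell_i)$. Hence
$$\EE\big(dA_j(\xi)\big)^2\le\frac2{s^2}\,\|Z\|\sum_i|c_{ij}|^2\le\frac{2R}{s}\sup(\psi f_j'^2).$$
Thus \eqref{3.13} gives $\sum_iZ_{ii}\,\sD\Xi(\ell_i)\ge-C_4R$. Replacing $Z_{ii}$ by $\ell_i^2$, we obtain, for large $s$,
\begin{equation}\label{3.14}
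\sum_i\ell_i^2\,\sD\Xi(\ell_i)\ge-C_4R-C_3\eta s\ge-2\varepsilon_1s.
\end{equation}

\medskip
\textbf{Conclusion.} We combine \eqref{3.12} and \eqref{3.14}, and use $\sL=\ell^2\sD+\sE$. By Lemma \ref{lem3.4} (3),
$$\begin{aligned}\frac{\theta d}{k}&\le\sum_i\sL\Xi(\ell_i)+2\varepsilon_1s\\
&=(1+\varepsilon_1)\sum_i\big(2\ell_i-\ell_i^2-b(\theta a_i)\big)-Ks\sum_j\kappa_jA_j^2+2\varepsilon_1s.\end{aligned}$$
The term containing $K$ is nonpositive; this is the reason for using eigenfunctions of $\sL$. Since $0\le B-b\le1$, inequality \eqref{3.10} now gives
$$\frac{\theta d}{k}\le\sum_i\big(B(\theta a_i)-b(\theta a_i)\big)+7\varepsilon_1s,$$
which proves the theorem.
\end{proof}

\section{Proof of the asymptotic formulas}

We first choose $\theta$ in Theorem \ref{thm3.6} so that its bound meets the bound of Theorem \ref{thm3.1}.

\begin{thm}\label{thm4.1} For any $C>1$ and $\varepsilon>0$ there is an $n_0$ such that
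$$\Delta(a)\le\delta(a)\le\Delta(a)+\varepsilon n\max_ia_i$$
for all $n\ge n_0$, $n+2\le s\le Cn$ and $a\in\R^s_{\ge0}$.
\end{thm}

\begin{proof} The lower bound is Theorem \ref{thm3.1}. We claim that, for a fixed integer $M$,
\begin{equation}\label{4.1}
\delta(a)\le\Delta(a)+o(s)
\end{equation}
as $n\to\infty$, uniformly in $n+2\le s\le Cn$ and $a\in\{1,\ldots,M\}^s$. It is enough to check this along sequences for which $r/s$ has a limit $c\in[1/C,1]$ and, for each $j$, the proportion of indices with $a_i=j$ has a limit $\pi_j$.

If $c=1$, then Lemma \ref{lem2.3} (3) and \eqref{2.1} give, for every $\theta>0$,
$$\delta(a)\le\frac12\sum_ia_i\le\Delta(a)+\frac{N}{\theta}+\frac{\theta M^2s}{12}.$$
Since $N=o(s)$ and $\theta$ is arbitrary, \eqref{4.1} follows.

If $c<1$, there is a unique $\theta_0>0$ with $\sum_j\pi_jB(j\theta_0)=c$. For $0<\theta<\theta_0$, condition \eqref{3.7} holds for some $\sigma>0$ and all large $n$. By Theorem \ref{thm3.6} and Lemma \ref{lem2.3} (2),
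$$\theta\delta(a)\le\sum_i\big(B(\theta a_i)-b(\theta a_i)\big)+o(s)\le\theta\Delta(a)+\sum_iB(\theta a_i)-r+o(s).$$
Hence
$$\limsup\frac{\delta(a)-\Delta(a)}{s}\le\frac1\theta\Big(\sum_j\pi_jB(j\theta)-c\Big).$$
Letting $\theta\to\theta_0$, we get \eqref{4.1}.

Now let $a\neq0$ be real. We may assume $\max a_i=1$. Fix $M\ge2C/\varepsilon$, and let $a_i'=\max(1,\lceil Ma_i\rceil)$. For large $n$ we have $\delta(a')\le\Delta(a')+s$ by \eqref{4.1}. Since $0\le a_i'-Ma_i\le1$, it follows that
$$\delta(a)\le\frac{\delta(a')}{M}\le\frac{\Delta(a')+s}{M}\le\Delta(a)+\frac{3s}{2M}\le\Delta(a)+\varepsilon n.$$
\end{proof}

By Lemma \ref{lem2.2} (1), Theorem \ref{thm3.1} and the inequality $e(a)\le\delta(a+\one)$, this has the following algebraic form.

\begin{cor}\label{cor4.2} Let $C$, $\varepsilon$, $n$ and $s$ be as in Theorem \ref{thm4.1}. Let $t=(t_1,\ldots,t_s)$ be positive integers, and let $L_1,\ldots,L_s$ be general linear forms in $n+1$ variables. Then the top degree $e$ of $\C[x_0,\ldots,x_n]/(L_1^{t_1},\ldots,L_s^{t_s})$ satisfies
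$$\Delta(t)-\frac{n+1}2\le e\le\Delta(t)+\varepsilon n\max_it_i.$$
\end{cor}

\begin{rmks}\label{rmks4.3} (1) Let $F(z)=\prod_i(1-z^{t_i})/(1-z)^{r}$ be the series in the Fr\"oberg--Iarrobino conjecture. Then $\Delta(t)$ differs by at most $r/2$ from $\sup_{0<z<1}zF'(z)/F(z)$. In the saddle point analysis of \cite{BFSY}, this supremum is the quantity that locates the first nonpositive coefficient of such a series. In this sense, for large exponents, the conjecture predicts the correct top degree to leading order.

(2) For $\lambda\ge1$, let $1/\Lambda(\lambda)=\sup_{\theta>0}(1-\lambda b(\theta))/\theta$, so that
\begin{equation}\label{4.2}
\Delta(\one)=\frac{r}{\Lambda(s/r)}.
\end{equation}
The derivative of $(1-\lambda b(\theta))/\theta$ is $(\lambda B(\theta)-1)/\theta^2$. For $\lambda>1$ the supremum is therefore attained where $\lambda B(\theta)=1$, and it equals $(\theta-1+e^{-\theta})/\theta^2$. So $\Lambda$ is the function of Theorem \ref{thm1.2}. It is continuous on $[1,\infty)$, with $\Lambda(1)=2$ and $\Lambda(\lambda)\sim\log\lambda$ as $\lambda\to\infty$.
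\end{rmks}

\begin{thm}\label{thm4.4} We have
$$\lim_{n\to\infty}\ \sup_{s\ge n+2}\left|\frac{n\log\wa(n,s)}{\Lambda(s/n)}-1\right|=0.$$
\end{thm}

\begin{proof} It is enough to consider sequences with $n\to\infty$ for which $s/n$ has a limit $\lambda\in[1,\infty]$. By Lemma \ref{lem2.3} (2),
\begin{equation}\label{4.3}
n\log\wa(n,s)=-n\log\big(1-1/\delta(\one)\big).
\end{equation}
If $\lambda<\infty$, then $\delta(\one)/n\to1/\Lambda(\lambda)$ by Theorem \ref{thm4.1} and \eqref{4.2}. So \eqref{4.3} tends to $\Lambda(\lambda)$.

Let $\lambda=\infty$. We have to show that $n\log\wa(n,s)\sim\log(s/n)$. When $\log s\le\sqrt n$, we have $\Lambda(s/r)=o(n)$, and the upper bound follows from \eqref{4.3} and $\delta(\one)\ge r/\Lambda(s/r)$. When $\log s>\sqrt n$, we have $\log s\sim\log(s/n)$, and the upper bound follows from $\wa(n,s)\le s^{1/n}$. The lower bound is Proposition \ref{prop4.7} below.
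\end{proof}

It remains to prove this lower bound. Let $\nu_d=\binom{d+n}{n}$. For $0\le\mu<1$ and very general points, let
$$\vol(\mu)=\limsup_{d\to\infty}\frac{\dim W_d\big((d-\lfloor\mu d\rfloor)\one\big)}{\nu_d}.$$
The space in the numerator consists of the forms of degree $d$ with multiplicity at least $\lfloor\mu d\rfloor$ at every point.

\begin{lem}\label{lem4.5} (1) $1-s\mu^n\le\vol(\mu)\le(1-\mu^n)^s$.

(2) If $0\le\mu_0<1$, $0\le\mu_1<1/\wa(n,s)$ and $0<\varepsilon<1$, then
$$\vol\big((1-\varepsilon)\mu_1+\varepsilon\mu_0\big)\ge\varepsilon^n\,\vol(\mu_0).$$
\end{lem}

\begin{proof} (1) One point imposes $(\mu^n+o(1))\nu_d$ conditions, which gives the lower bound. For the upper bound we average over the unitary group $U(r)$, which acts irreducibly on the forms of degree $d$. Let $U_1$, $U_2$ be subspaces of forms, with orthogonal projections $\Pi_1$, $\Pi_2$ for an invariant inner product. For $g\in U(r)$ we have
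$$\dim(U_1\cap gU_2)\le{\rm tr}(\Pi_1\,g\Pi_2g^{-1}).$$
By Schur's lemma, the mean of the right side is $\dim U_1\cdot\dim U_2/\nu_d$.

Take for $U_2$ the forms with multiplicity at least $\lfloor\mu d\rfloor$ at a fixed point. Then we can choose the $s$ points one after another, so that each of them multiplies the dimension by at most $\dim U_2/\nu_d=1-\mu^n+o(1)$. By semicontinuity, the bound holds for very general points.

(2) Choose a nonzero form $F$ of degree $d_1$ with multiplicity at least $m_1>\mu_1d_1$ at all the points. Multiply the forms of degree $d$ and multiplicity at least $\lfloor\mu_0d\rfloor$ by $F^k$, where $k=\lfloor(1-\varepsilon)d/(\varepsilon d_1)\rfloor$. The products have degree $d'=d+kd_1$ and multiplicity at least $m'=\lfloor\mu_0d\rfloor+km_1$. As $d\to\infty$,
$$\frac{\nu_d}{\nu_{d'}}\to\varepsilon^n,\qquad\frac{m'}{d'}\to(1-\varepsilon)\frac{m_1}{d_1}+\varepsilon\mu_0>(1-\varepsilon)\mu_1+\varepsilon\mu_0,$$
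and the assertion follows.
\end{proof}

\begin{lem}\label{lem4.6} Let $C_0=2e^4$. If $n$ is larger than an absolute constant and $\lambda=s/r\ge2$, then there is a $\mu_0\in(0,1)$ with
$$\mu_0^n\ge\lambda^{-C_0},\qquad\vol(\mu_0)\ge e^{-3r}.$$
\end{lem}

\begin{proof} If $\lambda\ge n$, take $\mu_0^n=1/(2s)\ge\lambda^{-3}$. Then $\vol(\mu_0)\ge1/2$ by Lemma \ref{lem4.5} (1).

Let $2\le\lambda<n$, and put $\theta=\log\lambda$ and $\mu_0=1-e^4\theta/r$. For large $n$ we have $\mu_0\ge1/2$, so that $\mu_0^n\ge e^{-C_0\theta}$. For a large integer $t$, let
$$A={\rm Sym}(V)/(P_1^t,\ldots,P_s^t),\qquad z=e^{-\theta/t},\qquad d_0=e^{-4}rt/\theta.$$
Dividing a graded algebra by one element of degree $t$ multiplies the value at $z$ of its Hilbert series by at least $1-z^t=1-1/\lambda$. Hence
\begin{equation}\label{4.4}
\sum_dz^d\dim A_d\ge\frac{(1-1/\lambda)^{\lambda r}}{(1-z)^r}\ge\frac{e^{-2r}}{(1-z)^r}.
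\end{equation}
As $t\to\infty$, we have $\sum_{d<d_0}\nu_d\sim d_0^r/r!$. Since $r!>(r/e)^r$ and $1-z\le\theta/t$, this sum is at most $e^{-3r}(1-z)^{-r}$ for large $t$.

If $\dim A_d<e^{-3r}\nu_d$ for all $d\ge d_0$, the left side of \eqref{4.4} is at most $2e^{-3r}(1-z)^{-r}$, which is impossible. So for every large $t$ there is a $d\ge d_0$ with
$$\dim W_d\big((t-1)\one\big)=\dim A_d\ge e^{-3r}\nu_d.$$
These forms have multiplicity greater than $d-t\ge\mu_0d$ at every point. Therefore $\vol(\mu_0)\ge e^{-3r}$.
\end{proof}

\begin{prop}\label{prop4.7} If $n\to\infty$ and $s/n\to\infty$, then
$$n\log\wa(n,s)\ge(1-o(1))\log(s/n).$$
\end{prop}

\begin{proof} Let $\lambda=s/r$, and let $\mu_0$ be as in Lemma \ref{lem4.6}. For $0<\varepsilon<1$ and $0<\mu_1<1/\wa(n,s)$, put
$$\mu=(1-\varepsilon)\mu_1+\varepsilon\mu_0\ge\mu_1^{1-\varepsilon}\mu_0^\varepsilon\ge\mu_1\mu_0^\varepsilon.$$
By Lemma \ref{lem4.5} and Lemma \ref{lem4.6},
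$$e^{-s\mu^n}\ge\vol(\mu)\ge\varepsilon^ne^{-3r}.$$
Hence $\lambda^{1-C_0\varepsilon}\mu_1^n\le\lambda\mu^n\le3+\log(1/\varepsilon)$. Letting $\mu_1\to1/\wa(n,s)$, we obtain
$$n\log\wa(n,s)\ge(1-C_0\varepsilon)\log\lambda-\log\big(3+\log(1/\varepsilon)\big).$$
Since $\varepsilon$ is arbitrary and $\log\lambda\sim\log(s/n)\to\infty$, the proposition follows.
\end{proof}

\end{document}
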